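# Optimal Forward-Only Methods for Stationary Points of Unstable Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a saddle-type stationary point can be computed from a black-box forward time-stepper that is the sum of an unknown linear map and a Lipschitz nonlinearity. For every number $N$ of calls, the best worst-case relative error of a deterministic algorithm is exactly the same as for the affine maps in the class. It lies between $e^{-NG}$ and $Ce^{-NG}$, where $G$ is a value of the Green's function of a pseudospectrum. An extrapolation method with fixed coefficients attains this rate from every starting point and in every dimension. No differentiability, gradient structure or separation of time scales is needed.

## 1 Introduction

Let $y_*$ be an unstable stationary point of the differential equation
$$\frac{dy}{dt}=f(y),\qquad y\in\mathbb R^n .$$
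We wish to compute $y_*$ when our only access to the equation is a code that returns the result $\Phi(y)$ of one forward step from $y$. The point is a fixed point of $\Phi$, but simply iterating $\Phi$ leads away from it.

Gear and Kevrekidis [1] proposed taking $k+1$ forward steps and then extrapolating a long way backward. On a linear mode that $\Phi$ multiplies by $\rho$, their reverse projective method has the amplification
$$\sigma(\rho)=\rho^k\bigl(M-(M-1)\rho\bigr).$$
For large $M$ its stability region is close to a pair of disks, so it finds saddles whose stable modes are fast and whose unstable modes are slow. That analysis is linear, and hence local. In a nonlinear problem each call sees a different secant matrix. These matrices need not commute, and $\sigma$ no longer describes the error.

For linear problems, the best polynomial iterations converge at a rate given by a Green's function of the spectral set [2,3], and pseudospectra give bounds for non-normal matrices [4]. Such rates have been carried over to nonlinear problems locally [5,6]. The recursive projection method [7] is also local. Sharp global rates are known for contractions [8,9] and for sector-bounded gradients [10,11], but neither class contains saddles. Recent work on the global convergence of Anderson acceleration includes [12,13]. For gradient systems of index one, Levitt and Ortner [14] prove global convergence of a continuous saddle dynamics with a suitably aligned initial direction.

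In this note we find the exact global complexity for time-steppers of the form
$$\Phi(y)=Ay+Bg(y),\qquad |g(y)-g(y')|\le|y-y'|, \tag{1}$$
where norms are Euclidean. Our prior knowledge is a *model* $\mathcal A$. This is a nonempty collection of pairs $(A,B)$ of real square matrices, closed under direct sums and orthogonal changes of basis, with $\|A\|$ and $\|B\|$ bounded and $\|B^{-1}\|\le\beta$. A map (1) with $(A,B)\in\mathcal A$ is called *admissible*. An algorithm may know the model, but it knows neither $A$, $B$ nor $g$. In particular, it does not know the stable and unstable directions.

Let $K$ be the closure of the set of complex $\rho$ for which
$$\rho v=Av+Bw,\qquad v\ne0,\quad |w|\le|v| \tag{2}$$
has a complex solution for some $(A,B)\in\mathcal A$. This is a spectral value set [15]. For the model generated by one pair $(A,\ell I)$, it is the $\ell$-pseudospectrum of $A$. The set $K$ is compact, is symmetric about the real axis, and contains the disk of radius $1/\beta$ about each eigenvalue of each $A$.

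We assume throughout that $1\notin K$. Then $\|(I-A)^{-1}B\|<1$, so every admissible map has exactly one fixed point. Let $\Omega$ be the component of the complement of $K$ that contains $\infty$, and let $\mathcal G$ be its Green's function with pole at $\infty$. Put $G=\mathcal G(1)>0$ if $1\in\Omega$, and $G=0$ otherwise.

We will show that if $1\in\Omega$, the number of calls needed to reduce the error by a factor $\delta$ is
$$G^{-1}\log(1/\delta)+O(1).$$
If $1\notin\Omega$, no number of calls guarantees any reduction. We will also show that, at every finite $N$, the nonlinear admissible maps are exactly as hard as the affine ones. Such an equality is not automatic: smooth strongly convex functions are strictly harder to minimize than quadratics with the same spectral bounds [16].

## 2 Analysis

The methods we study extrapolate after every call. Take real polynomials $p_0,\dots,p_N$ with $\deg p_k=k$, and write
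$$\rho\,p_k(\rho)=\sum_{j=0}^{k+1}\alpha_{jk}\,p_j(\rho),\qquad s_k=p_k(1).$$
Starting from $X_0=s_0y_0$, define $X_{k+1}$ for $k<N$ by
$$\sum_{j=0}^{k+1}\alpha_{jk}X_j=
\begin{cases}
s_k\,\Phi(X_k/s_k), & s_k\ne0,\\
\Phi(y_0+X_k)-\Phi(y_0), & s_k=0 .
\end{cases} \tag{3}$$
The first step computes $\Phi(y_0)$, so each step costs one call. Given a polynomial $\sigma=\sum c_kp_k$ with $\sigma(1)=1$, the output is $\hat y=\sum c_kX_k$. On linear problems the amplification is $\sigma$, whatever the basis. On nonlinear problems the basis matters.

Put $u_k=X_k-s_ky_*$. Since $\sum_j\alpha_{jk}s_j=s_k$, equations (1) and (3) give
$$\sum_j\alpha_{jk}u_j=Au_k+Bw_k,\qquad |w_k|\le|u_k|. \tag{4}$$
Here $w_k=s_k\bigl(g(X_k/s_k)-g(y_*)\bigr)$ in the first case of (3), and $w_k=g(y_0+X_k)-g(y_0)$ in the second.

Define linear maps on polynomials by $U(p_k)=u_k$ and $W(p_k)=w_k$. Then $U(1)=y_0-y_*$, $U(\sigma)=\hat y-y_*$, and
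$$U(\rho p)=A\,U(p)+B\,W(p)\qquad(\deg p<N). \tag{5}$$
We call any real or complex pair $(U,W)$ satisfying (5), for some $(A,B)\in\mathcal A$, a *trajectory*. Relation (5) does not involve the basis. The basis only determines the polynomials $p$ for which we know that $|W(p)|\le|U(p)|$.

We choose the basis with the help of harmonic measure. The potential theory we use can be found in [17]. Let $\omega_\rho$ be the harmonic measure of $\Omega$ at $\rho$. Consider the functions $F$ that are continuous on $\overline\Omega$, analytic in $\Omega$ and zero at $\infty$, with the norm $\|F\|^2=\int|F|^2d\omega_\infty$. For $a\in\mathbb C^{N+1}$ set
$$Q_N(a)=\inf\Bigl\{\|F\|^2:\ F(\rho)=\sum_{j=0}^Na_j\rho^{-j-1}+O(\rho^{-N-2})\Bigr\}.$$

Every $a$ is attained by a polynomial in $1/(\rho-c)$, where $c$ is an interior point of $K$. Thus $Q_N$ is a finite Hermitian form, being a squared quotient seminorm. It has three further properties.

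- It is positive definite. By Harnack's inequality, $|F(\rho)|^2\le\int|F|^2d\omega_\rho\le\text{const}\cdot\|F\|^2$ on a large circle, and this bounds the $a_j$.
- Its matrix is real, because $K$ is symmetric.
- Its minimum over $a_N$ is $Q_{N-1}$.

Completing squares therefore gives real numbers $\pi_{kj}$, independent of $N$ and with $\pi_{kk}>0$, such that
$$Q_N(a)=\sum_{k=0}^N\Bigl|\sum_{j\le k}\pi_{kj}a_j\Bigr|^2 .$$
Our basis is
$$p_k(\rho)=\sum_{j\le k}\pi_{kj}\rho^j. \tag{6}$$
When $K$ is the disk $|\rho|\le r$, this gives $p_k=\rho^k/r^{k+1}$, and (3) is ordinary forward iteration.

**Lemma 1.** *With the polynomials (6), every trajectory satisfies*
$$\sum_{k=0}^N|U(p_k)|^2\le|B^{-1}U(1)|^2+\sum_{k=0}^{N-1}|W(p_k)|^2 .$$

*Proof.* The eigenvalues of $A$ are interior to $K$. By (2) and continuity, $\|(\rho I-A)^{-1}B\|\le1$ on $\overline\Omega$.

Put $a_j=U(\rho^j)$, $b_j=W(\rho^j)$ and $v=B^{-1}a_0$. By (5), $a_{j+1}=Aa_j+Bb_j$. Let $F$ be any vector of functions in our space whose first $N$ coefficients are $b_0,\dots,b_{N-1}$, and set
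$$\widetilde F(\rho)=(\rho I-A)^{-1}B\bigl(v+F(\rho)\bigr).$$
Comparing powers of $\rho$ in $(\rho I-A)\widetilde F=a_0+BF$ shows that the first $N+1$ coefficients of $\widetilde F$ are $a_0,\dots,a_N$. Also $\int F\,d\omega_\infty=F(\infty)=0$. Applying the definition of $Q_N$ to each component, we get
$$\sum_{k\le N}|U(p_k)|^2\le\|\widetilde F\|^2\le\int|v+F|^2d\omega_\infty=|v|^2+\|F\|^2 .$$
The infimum of $\|F\|^2$ is $\sum_{k<N}|W(p_k)|^2$. ∎

The idea of turning a frequency-domain bound into an energy estimate comes from the circle criterion and from Dahlquist's G-stability [18]. Harmonic measure lets us apply it on a domain of any connectivity.

Suppose that $1\in\Omega$. Let $D=\max_K|\rho-1|$, and let $H$ be a Harnack constant such that $\omega_1\le H\omega_\infty$.

**Theorem 1.** *Run (3) with the basis (6), and let $k\le N$ maximize $|s_k|$. For every admissible $\Phi$ and every $y_0$,*
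$$\Bigl|\frac{X_k}{s_k}-y_*\Bigr|\le Ce^{-NG}\,|y_0-y_*|,\qquad C=\frac{\beta^2D^2H}{(e^G-1)^2}.$$

*Proof.* Apply Lemma 1 with $k$ in place of $N$, and use $|w_j|\le|u_j|$. The sums cancel except for the last term, and
$$|X_k-s_ky_*|\le\beta\,|y_0-y_*|. \tag{7}$$
It remains to show that some $|s_j|$ is large.

First, $\sum_{j\le N}s_j^2=Q_N(1,\dots,1)$. Let $F$ be any function in the infimum that defines this value. Then $\psi(\rho)=1-(\rho-1)F(\rho)$ vanishes to order at least $N+1$ at $\infty$, and $\psi(1)=1$. The function $|\psi|e^{(N+1)\mathcal G}$ is bounded and subharmonic in $\Omega$, with a removable singularity at $\infty$. Outside a polar set its boundary values are $|\psi|$. The extended maximum principle gives
$$e^{(N+1)G}\le\int|\psi|\,d\omega_1\le1+D\sqrt H\,\|F\|,$$
and hence
$$\sum_{j\le N}s_j^2\ge\frac{(e^{(N+1)G}-1)^2}{D^2H}. \tag{8}$$

Second, a solution of (2) gives the trajectory $U(p)=p(\rho)v$, $W(p)=p(\rho)w$. Lemma 1 then shows that $|p_j|\le\beta$ on $K$. The Bernstein–Walsh inequality
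$$|p(1)|\le e^{G\deg p}\max_K|p| \tag{9}$$
gives $|s_j|\le\beta e^{jG}$. Therefore
$$\sum_{j\le N}s_j^2\le|s_k|\,\beta\,\frac{e^{(N+1)G}-1}{e^G-1}.$$
Together with (8) and $e^{(N+1)G}-1\ge e^{NG}(e^G-1)$, this yields $\beta/|s_k|\le Ce^{-NG}$. Now use (7). ∎

## 3 Optimal Methods

We now allow any deterministic algorithm that makes $N$ calls, at points chosen adaptively, and returns a point $\hat y$. Let $E_N$ be the infimum of the constants $E$ for which some such algorithm guarantees
$$|\hat y-y_*|\le E\,|y_0-y_*|$$
for all admissible maps and all starting points.

The affine admissible maps have their matrices in
$$\mathcal J=\{A+B\Delta:\ (A,B)\in\mathcal A,\ \Delta\text{ real},\ \|\Delta\|\le1\}.$$
For real polynomials define
$$\|\sigma\|_{\mathcal A}=\sup_{J\in\mathcal J}\|\sigma(J)\|,\qquad
\tau_N=\inf\{\|\sigma\|_{\mathcal A}:\ \deg\sigma\le N,\ \sigma(1)=1\}.$$
This is a purely linear quantity, the analogue for a family of matrices of the ideal GMRES value of [19].

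**Theorem 2.** *Let $N\ge1$.*

*(a) Let $\deg\sigma\le N$, $\sigma(1)=1$ and $\tau>\|\sigma\|_{\mathcal A}$. There is a basis for which the method (3) with amplification $\sigma$ satisfies $|\hat y-y_*|\le\tau|y_0-y_*|$ for every admissible $\Phi$ and every $y_0$.*

*(b) $E_N=\tau_N$, and the same value is obtained if only affine admissible maps are allowed.*

*(c) If $1\in\Omega$, then $e^{-NG}\le E_N\le Ce^{-NG}$. Otherwise $E_N=1$.*

Part (a) says that every amplification polynomial can be implemented, with no extra calls, so that its worst-case linear bound holds globally for nonlinear problems, up to an arbitrarily small loss. The proof separates cones of Gram matrices, a device familiar from operator theory [20] and performance estimation [21]. The adversary in (b) follows Nemirovsky [22].

*Proof of (a).* To each real trajectory attach the pair $(S,t)$ given by
$$S_{ij}=\langle U(\rho^i),U(\rho^j)\rangle-\langle W(\rho^i),W(\rho^j)\rangle\qquad(0\le i,j<N),$$
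$$t=|U(\sigma)|^2-\|\sigma\|_{\mathcal A}^2\,|U(1)|^2 .$$
These pairs form a convex cone, since trajectories can be scaled and direct sums add their pairs.

Suppose that $S\succeq0$. Then $U(p)\mapsto W(p)$, for $\deg p<N$, is a well-defined linear map of norm at most one. Extend it by zero on the orthogonal complement to obtain $\Delta$, and put $J=A+B\Delta$. By (5), $U(p)=p(J)U(1)$ for $\deg p\le N$, so $t\le0$.

Our cone is therefore disjoint from the open convex cone $\{S\succ0,\ t>0\}$. By separation there are $\Gamma\succeq0$ and $\lambda\ge0$, not both zero, such that
$$\operatorname{tr}(\Gamma S)+\lambda t\le0$$
for all real trajectories.

To see that $\lambda>0$, take any $(A,B)\in\mathcal A$ and distinct real numbers $\theta_i$ with $|\theta_i|<1/\beta$. Set
$$J=\bigoplus_{i=0}^{N}(A+\theta_iI). \tag{10}$$
This matrix belongs to $\mathcal J$, with $\Delta=\bigoplus\theta_iB^{-1}$ of norm less than one. It has at least $N+1$ distinct eigenvalues, so $v,Jv,\dots,J^Nv$ are independent for some real $v$. The trajectory $U(p)=p(J)v$, $W=\Delta U$ has $S\succ0$. Thus $\lambda=0$ would force $\Gamma=0$, and we may normalize to $\lambda=1$.

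Let $\Gamma_0\succ0$ be the matrix of $Q_{N-1}$. Lemma 1 implies that $\operatorname{tr}(\Gamma_0S)\le\beta^2|U(1)|^2$. Adding a small positive multiple of $\Gamma_0$ to $\Gamma$, we obtain $\Gamma'\succ0$ such that every real trajectory satisfies
$$|U(\sigma)|^2+\operatorname{tr}(\Gamma'S)\le\tau^2|U(1)|^2. \tag{11}$$

Complete squares in $\Gamma'$ as we did in $Q_N$. This gives polynomials $p_0,\dots,p_{N-1}$, with $\deg p_k=k$, for which
$$\operatorname{tr}(\Gamma'S)=\sum_{k<N}\bigl(|U(p_k)|^2-|W(p_k)|^2\bigr).$$
Run (3) with these polynomials and $p_N=\rho^N$. By (4) the sum is nonnegative, and (11) proves (a).

*Proof of (b).* Part (a) gives $E_N\le\tau_N$. For the converse, fix $0\le\tau<\tau_N$. We first find a single linear problem that is hard for all polynomials.

Let $\mathcal P$ be the set of Gram matrices of $v,Jv,\dots,J^Nv$, with $J\in\mathcal J$ and $|v|=1$. It is bounded, and it is convex because we may take direct sums. Put $d(P)=\inf c^TPc$, the infimum being over real vectors $c$ whose entries sum to one. The minimax theorem gives
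$$\tau_N^2=\max_{P\in\overline{\mathcal P}}d(P).$$
The function $d$ is nonnegative and concave, and it is continuous at positive definite matrices. By (10), $\mathcal P$ contains such a matrix. Mixing a small amount of it into a maximizer, and then approximating from within $\mathcal P$, shows that $\sup_{\mathcal P}d=\tau_N^2$. Hence there are $J\in\mathcal J$ and a unit vector $v$ with
$$|\sigma(J)v|>\tau\qquad\text{whenever }\deg\sigma\le N,\ \sigma(1)=1. \tag{12}$$

Let $\hat J$ be the direct sum of $N+2$ copies of $J$, numbered $0,\dots,N+1$, and place $v$ in block $0$. The admissible map
$$\Psi(x)=\hat Jx+(\hat J-I)v$$
has the fixed point $-v$. Let $L_k$ be the span of the vectors $\hat J^j(\hat J-I)v$ with $j<k$. Let $V_k$ be the sum of $L_k$ and blocks $1,\dots,k$.

We run the algorithm from $y_0=0$ on $\Phi=O\Psi O^{-1}$, constructing the orthogonal map $O$ as it proceeds. Suppose that after $k$ calls $O$ has been defined on $V_k$, and that the algorithm next chooses the point $y$. Extend $O$ isometrically to block $k+1$, so that the image of this block contains the component of $y$ orthogonal to $OV_k$. Then $x=O^{-1}y$ is defined, its component in block $0$ lies in $L_k$, and $\Psi(x)\in V_{k+1}$. Extend $O$ to $V_{k+1}$ and answer $O\Psi(x)$.

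After $N$ calls, use block $N+1$ in the same way to accommodate the output $\hat y$, and complete $O$ arbitrarily. All the answers agree with the final $\Phi$, which is admissible. The component of $O^{-1}(\hat y-y_*)$ in block $0$ lies in $v+L_N$. It therefore equals $\sigma(J)v$ for a polynomial as in (12). Thus $|\hat y-y_*|>\tau|y_0-y_*|$.

*Proof of (c).* If (2) holds, then $\rho$ is an eigenvalue of $A+Bwv^*/|v|^2$. The real form of this complex matrix, of twice the size, belongs to $\mathcal J$. Hence $\|\sigma\|_{\mathcal A}\ge\max_K|\sigma|$, and (9) gives $\tau_N\ge e^{-NG}$. When $1\notin\Omega$, (9) is just the maximum principle. The upper bounds come from Theorem 1 and from $\hat y=y_0$, respectively. ∎

If the model is generated by finitely many pairs, (11) need only be imposed on those pairs. After taking Schur complements, it is a finite system of linear matrix inequalities in $\Gamma'$, $\sigma$ and $\tau^2$. Methods arbitrarily close to optimal can then be found from a semidefinite program and a Cholesky factorization, neither of which depends on $n$.

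The asymptotic rate can also be reached with no knowledge of the model.

**Theorem 3.** *There is a single algorithm whose approximation $y^{(t)}$ after $t$ calls satisfies*
$$\limsup_{t\to\infty}|y^{(t)}-y_*|^{1/t}\le e^{-G}$$
*for every model with $1\in\Omega$, every admissible map and every starting point.*

*Proof.* By a *scheme* we mean a finite method in which each evaluation point, and the output, is a fixed affine combination of the starting point and earlier values of $\Phi$. The methods (3) are schemes. List all schemes with rational coefficients. Let $n_i$ be the number of calls made by the $i$th, including one to compute the residual $r=|\Phi(y)-y|$ of its output.

After $t$ calls, call scheme $i$ eligible if $i=1$ or $n_1+\dots+n_i\le\sqrt t$. Its score is the smallest rate $n_i^{-1}\log(r_{\rm old}/r_{\rm new})$ it has produced, or $+\infty$ if it is untried. Repeatedly run an eligible scheme of highest score from the current point, and keep the result if the residual decreases. Stop if the residual vanishes.

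Fix $0<G'<G$. Since $\|(I-A)^{-1}B\|<1$, the residual lies between two positive multiples of $|y-y_*|$. Since $\Phi$ is Lipschitz, a small change in the coefficients of a scheme changes its output by at most a small multiple of the initial error. By Theorem 1, some rational scheme therefore always has rate at least $G'$.

Once that scheme is eligible, only schemes of score at least $G'$ are run. From then on, each scheme has at most one run of rate below $G'$. Up to time $t$, these runs and any unfinished run take at most $2\sqrt t$ calls. Hence $\log r\le-G'(t-2\sqrt t)+O(1)$. ∎

## 4 Stiff Systems

A model generated by scalar pairs $(c,r)$, with $r>0$, consists of matrices $A$ and $B$ that are diagonal in a common unknown orthonormal basis. The nonlinearity may couple all the components. The set $K$ is the closure of the union of the disks $|\rho-c|\le r$. Because their centers are real, $1\notin K$ already implies $1\in\Omega$.

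For example, let $f(y)=\Lambda y+\varphi(y)$, where $\Lambda$ is symmetric with spectrum in $(-\infty,-\mu]\cup[\mu,b]$, and $\varphi$ has Lipschitz constant $\ell$ with $0<\ell<\mu$. By variation of constants and Gronwall's inequality, the time-$h$ flow has the form (1) with
$$A=e^{h\Lambda},\qquad B=e^{hb}(e^{h\ell}-1)I .$$
Thus $1\in\Omega$ for all $h$ below a bound that depends only on $\mu$, $b$ and $\ell$. Theorem 1 gives global convergence with constants independent of both the dimension and the stiffness.

The geometry considered in [1] is that of two disks, one on each side of $1$. Here $G$ follows from the classical method of images. Let $\rho_-<1<\rho_+$ be the two points that are mutually inverse with respect to both circles. The map $\log\bigl((\rho-\rho_-)/(\rho-\rho_+)\bigr)$ takes $\Omega$ to a strip $-\eta_1<\operatorname{Re}w<\eta_2$, modulo $2\pi i$. It takes $\infty$ to $0$ and $1$ to $\xi+\pi i$, with $\xi$ real. Put
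$$\eta=\eta_1+\eta_2,\qquad \theta=\pi\eta_1/\eta,\qquad \theta'=\pi(\eta_1+\xi)/\eta .$$
Summing the Green's function of the strip over the translates of the pole gives
$$G=\sum_{j=0}^\infty\log\frac{\cosh\bigl((2j+1)\pi^2/\eta\bigr)-\cos(\theta+\theta')}{\cosh\bigl((2j+1)\pi^2/\eta\bigr)-\cos(\theta-\theta')}. \tag{13}$$
By Theorem 2, this is the exact optimal rate for the nonlinear problem. It is positive however close the disks are.

This case includes every Lipschitz system that satisfies a uniform cone condition. Suppose that $f$ has Lipschitz constant $L$ and that
$$\langle\Theta(f(y)-f(y')),\,y-y'\rangle\ge\mu|y-y'|^2,\qquad 0<\mu<L,$$
for an unknown symmetric orthogonal matrix $\Theta$. Put $a=L^2/\mu$. Expanding the square shows that $f-a\Theta$ has Lipschitz constant at most $a\sqrt{1-\mu^2/L^2}$. A forward Euler step then gives two equal disks, with $\theta=\theta'=\pi/2$ and $\eta=2\operatorname{artanh}(\mu/L)$. The first term of (13) shows that $G\ge4e^{-\pi^2L/(2\mu)}$, whatever the dimension and the number of unstable directions.

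We next compare rates when the time scales are widely separated. Let
$$K=K_f\cup(1+\varepsilon K_s),\qquad 1\notin K_f,\quad 0\notin K_s,$$
where $K_f$ and $K_s$ are finite unions of closed constant-radius neighborhoods of real intervals or points. Let $\mathcal G_f$ and $\mathcal G_s$ be their exterior Green's functions, and put $G_f=\mathcal G_f(1,\infty)$ and $G_s=\mathcal G_s(0,\infty)$. Then
$$G\sim\frac{G_f\,G_s}{\log(1/\varepsilon)}\qquad(\varepsilon\to0). \tag{14}$$

To prove this, let $\nu$ be the equilibrium measure of $K_s$. There are constants $c_1,c_2$ such that
$$\mathcal G_f(\rho,\rho')=-\log|\rho-\rho'|+c_1+O(\varepsilon)\qquad\text{for }\rho,\rho'=1+O(\varepsilon),$$
$$\int\log|x-x'|\,d\nu(x')=\mathcal G_s(x,\infty)+c_2 .$$
Put $c=G_f/(\log(1/\varepsilon)+c_1-c_2)$ and
$$u(\rho)=\mathcal G_f(\rho,\infty)-c\int\mathcal G_f(\rho,1+\varepsilon x')\,d\nu(x').$$
Then $u=0$ on $\partial K_f$, and $u(1+\varepsilon x)=c\,\mathcal G_s(x,\infty)+O(\varepsilon)$ for bounded $x$. The bounded harmonic function $u-\mathcal G$ is thus $O(\varepsilon)$ on $\partial\Omega$, and hence throughout $\Omega$. Setting $x=0$ proves (14).

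Write the amplification of the reverse projective method as $\sigma=\rho^k(1-m(\rho-1))$, with $m=M-1\ge0$. Even on linear problems, its worst-case rate per call is no better than
$$R=-\frac1{k+1}\log\max_K|\sigma| .$$
We compare $R$ with $G$ in three cases.

*Two disks.* Let $K_f$ be $|\rho|\le r$ and let $K_s$ be $|x-1|\le r'$. Take $m=1/\varepsilon$ and the least $k$ with $r^k(1+2m)\le r'$. Then
$$R\sim\frac{\log(1/r)\log(1/r')}{\log(1/\varepsilon)}\sim G .$$
Here the linear rate of [1] is asymptotically optimal, and Theorem 1 attains it globally.

*Spread spectra.* Let $K_f$ be the $\gamma/2$-neighborhood of $[0,1-\gamma]$, and let $K_s$ be the $1/(2\kappa)$-neighborhood of $[1/\kappa,1]$, where $0<\gamma\le1/2$ and $\kappa\ge4$. Enclosing $K_f$ in an ellipse with foci $0$ and $1-\gamma$ gives
$$G_f\ge\operatorname{arccosh}\frac{1+\gamma}{1-\gamma}-\operatorname{arccosh}\frac1{1-\gamma}\ge\frac{\sqrt\gamma}2 .$$
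In the same way, $G_s\ge1/(2\sqrt\kappa)$.

If $R>0$, stability at $1+\varepsilon$ forces $0<m<2/\varepsilon$, and stability at $1-\gamma$ forces $k>\log(1+m\gamma)/(2\gamma)$. Also $\sigma(1+\varepsilon/\kappa)\ge1-m\varepsilon/\kappa\ge e^{-2m\varepsilon/\kappa}$. Since $m/\log(1+m\gamma)$ is increasing, every choice of $k$ and $M$ has
$$R\le\frac{8\,\gamma/\kappa}{\log(1+2\gamma/\varepsilon)},
\qquad\text{whereas}\qquad
G\ge\frac{\bigl(\tfrac14+o(1)\bigr)\sqrt{\gamma/\kappa}}{\log(1/\varepsilon)} .$$
The factor $\kappa/\gamma$ in the cost is replaced by its square root, although the nonlinearity need not be a gradient.

*Slow modes of both signs.* If $K_s$ contains $-1$ as well as $1$, then $\sigma(1-\varepsilon)\ge(1-\varepsilon)^k$, so $R\le-\log(1-\varepsilon)$. The reverse projective method needs at least of order $1/\varepsilon$ calls per digit. By (14), the method (3) needs asymptotically of order $\log(1/\varepsilon)$ calls per digit.

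## 5 Comments

The methods (3) use only affine combinations of states, so (1) may hold in any inner product, even an unknown one. The local theory is also included. If $\Phi$ is continuously differentiable and $1$ is not an eigenvalue of $A=\Phi'(y_*)$, then (1) holds near $y_*$ with $B=\ell I$, and $1\in\Omega$ when $\ell$ is small. All evaluation points of a fixed method lie within a constant multiple of $|y_0-y_*|$ of $y_*$, so the estimates apply to nearby starting points.

The recurrence stores all the earlier $X_j$. Restarting every $N$ calls bounds the storage and retains a rate of at least $G-(\log C)/N$. The constant $C$ can be large when $K$ comes close to $1$, and Theorem 3 is an asymptotic statement only. The lower bounds concern deterministic algorithms in unrestricted dimension. We have assumed exact arithmetic, and we have not treated stochastic simulators or the accuracy of backward trajectories on a slow manifold, which are also discussed in [1].

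To summarize, for time-steppers of the form (1): (a) dimension-independent computation of the stationary point is possible exactly when $K$ does not separate $1$ from $\infty$; (b) the optimal global rate is then $G$, and it is attained with fixed coefficients; and (c) at every finite number of calls, the nonlinear problem has the same minimax error as the affine one.
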